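\documentclass[11pt]{article}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\begin{document}

\begin{center}
Random Matrices and Hall-Littlewood Polynomials, One Row at a Time
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fulman proved that when $n$ is geometrically distributed, the partitions
in the rational canonical form of a random element of $GL(n,q)$ are
independent, with laws given by Hall-Littlewood polynomials. A short,
self-contained proof is given. Deleting the first row of a partition is
shown to change the matrix count and the Hall-Littlewood weight by the
same factor, so neither has to be evaluated.
\end{abstract}

\section{Introduction} \label{Introduction}

Rational canonical form attaches to a square matrix over $F_q$ one
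partition $\lambda_{\phi}$ for each monic irreducible polynomial $\phi$.
Let $0<u<1$, choose $n \geq 0$ with probability $(1-u)u^n$, and take a
uniform element of $GL(n,q)$. Fulman (\cite{FMac}, Theorem 3) showed that
the resulting partitions are independent, and that their laws are
Hall-Littlewood cases of the measures which he built from the Macdonald
symmetric functions. This theorem gives the growth algorithms of
\cite{FMac} their group theoretic meaning. For its uses see the survey
\cite{FSurvey}, and for its relation to the Cohen-Lenstra heuristics see
Lengler \cite{Len}.

The proof in \cite{FMac} combines Kung's formula for conjugacy class sizes
\cite{Kun}, the principal specialization formula, the Cauchy identity, and
the cycle index of Kung and Stong \cite{St}. The later accounts
\cite{FCycle}, \cite{FSurvey} also start from the class size formula, and
Shen's recent work on the $n \rightarrow \infty$ limit \cite{Shen} quotes
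the equivalent count of automorphisms. The shortest proof we can assemble
from the literature has four steps.

\begin{enumerate}
\item Pass from conjugacy classes to centralizers, and factor the
centralizer over $\phi$.
\item Find the order of each factor, by enumerating systems of generators
(\cite{Mac}, Section II.1) or by finding the units of an endomorphism ring
(as in \cite{HR}).
\item Evaluate the Hall-Littlewood weight in closed form, and match the
two products.
\item Obtain the normalizing constant from the Cauchy identity or from the
number of unipotent matrices.
\end{enumerate}

The proof below uses no centralizers and evaluates neither product. One
double count shows what happens to the number of matrices when the largest
part of $\lambda_{\phi}$ is deleted. The Hall-Littlewood weight changes in
the same way, directly from its definition. Independence follows at once,
and the case $\phi=z$ of the same count supplies the normalizing constant.
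We assume only rational canonical form, the order of $GL(n,q)$, and the
definition of the Hall-Littlewood polynomials.

Section \ref{Notation} fixes notation and defines the measures. Section
\ref{Row} treats the Hall-Littlewood weight, and Section \ref{Block}
carries out the double count. Section \ref{Main} deduces the theorem and
records the sources of the ideas used. Section \ref{Suggestions} raises
two questions.

\section{Notation} \label{Notation}

A partition $\lambda=(\lambda_1 \geq \lambda_2 \geq \cdots)$ has size
$|\lambda|$ and has $m_i(\lambda)$ parts equal to $i$. For $0<t<1$ put
$(t)_n=(1-t)\cdots(1-t^n)$ and
$b_{\lambda}=\prod_{i \geq 1}(t)_{m_i(\lambda)}$. Whenever $\lambda$ is
non-empty,
\[ k=\lambda_1, \qquad r=m_k(\lambda), \qquad
\mu=(\lambda_2,\lambda_3,\cdots) \]
denote its largest part, the multiplicity of that part, and the partition
left when the first row is deleted. Thus $b_{\lambda}=(1-t^r)b_{\mu}$.

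Three definitions are needed.

\begin{enumerate}

\item Rational canonical form (\cite{Her}, Chapter 6). Let $R=F_q[z]$. An
$n \times n$ matrix $\alpha$ turns $F_q^n$ into an $R$-module $V_{\alpha}$
on which $z$ acts as $\alpha$. There are unique partitions
$\lambda_{\phi}$, indexed by the monic irreducible $\phi \in R$, with
\[ V_{\alpha} \cong \bigoplus_{\phi} \bigoplus_j
R/(\phi^{\lambda_{\phi,j}}). \]
The matrix is invertible exactly when $\lambda_z$ is empty. The degree of
$\phi$ is written $m_{\phi}$. By convention $GL(0,q)$ consists of the one
$0 \times 0$ matrix.

\item Hall-Littlewood polynomials (\cite{Mac}, Section III.2). If
$\lambda$ has $l \leq N$ parts, then $P_{\lambda}=Q_{\lambda}/b_{\lambda}$,
where
\begin{equation} \label{defQ}
Q_{\lambda}(x_1,\cdots,x_N) = \frac{(1-t)^N}{(t)_{N-l}} \sum_{w \in S_N}
w \left( x_1^{\lambda_1} \cdots x_N^{\lambda_N} \prod_{i<j}
\frac{x_i-tx_j}{x_i-x_j} \right)
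\end{equation}
and $w$ permutes the variables. These are homogeneous of degree
$|\lambda|$, with $Q_{\emptyset}=1$. The value at a summable infinite
sequence is the limit as $N \rightarrow \infty$.

\item The measures (\cite{FMac}, Section 4). When Macdonald's first
parameter is $0$ his polynomials are those just defined, and Fulman's
measure reads
\[ P_{x,y,0,t}(\lambda) = P_{\lambda}(x) P_{\lambda}(y) b_{\lambda}
\prod_{i,j \geq 1} \frac{1-x_iy_j}{1-tx_iy_j}. \]
For $0<s<1$, write $M_{s,t}$ for the case $x_i=st^i$, $y_j=t^{j-1}$. The
product over $j$ telescopes to $1-x_i$, so by homogeneity
\begin{equation} \label{defM}
M_{s,t}(\lambda) = s^{|\lambda|} h_t(\lambda) \prod_{i \geq 1}(1-st^i),
\qquad h_t(\lambda) = \frac{t^{|\lambda|}
Q_{\lambda}(1,t,t^2,\cdots)^2}{b_{\lambda}}.
\end{equation}
It is not assumed that $M_{s,t}$ has total mass 1. Lemma \ref{mass} will
prove this in the cases needed.

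\end{enumerate}

\section{Hall-Littlewood Polynomials: Deleting the First Row} \label{Row}

The weight $h_t$ is determined by $h_t(\emptyset)=1$ and the following
rule.

\begin{lemma} \label{row} For non-empty $\lambda$,
\[ h_t(\lambda) = \frac{t^{|\lambda|+|\mu|}}{1-t^r} \, h_t(\mu). \]
\end{lemma}

\begin{proof}
Group the terms of (\ref{defQ}) by the value $i=w(1)$. Since $\mu$ has
$l-1$ parts, this gives
\[ Q_{\lambda}(x_1,\cdots,x_N) = (1-t) \sum_{i=1}^N x_i^k \,
Q_{\mu}(x_1,\cdots,\widehat{x_i},\cdots,x_N) \prod_{j \neq i}
\frac{x_i-tx_j}{x_i-x_j}, \]
where the hat marks an omitted variable. Set $x_j=t^{j-1}$. Each term with
$i>1$ contains the factor $x_i-tx_{i-1}=0$, and the term $i=1$ telescopes
to $(1-t^N)Q_{\mu}(t,\cdots,t^{N-1})$. Letting $N \rightarrow \infty$,
\[ Q_{\lambda}(1,t,t^2,\cdots) = t^{|\mu|} Q_{\mu}(1,t,t^2,\cdots). \]
Substitute this and $b_{\lambda}=(1-t^r)b_{\mu}$ into (\ref{defM}).
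\end{proof}

\section{Rational Canonical Form: Deleting the Largest Block}
\label{Block}

Fix a monic irreducible $\phi$, allowing $\phi=z$, and put $m=m_{\phi}$
and $t=q^{-m}$. Let $\rho$ stand for a choice of partitions $\rho_{\psi}$
for all $\psi \neq \phi$, with only finitely many non-empty, and set
$|\rho|=\sum_{\psi} m_{\psi}|\rho_{\psi}|$. Say that a matrix has type
$(\lambda,\rho)$ if $\lambda_{\phi}=\lambda$ and its other partitions are
given by $\rho$. Such a matrix has size $n=m|\lambda|+|\rho|$. Define
\[ f(\lambda,\rho) = \frac{\mbox{number of matrices of type }
(\lambda,\rho)}{|GL(n,q)|}. \]
Lemma \ref{block} says that $f$ obeys the rule of Lemma \ref{row}.

\begin{lemma} \label{block} For non-empty $\lambda$,
\[ f(\lambda,\rho) = \frac{t^{|\lambda|+|\mu|}}{1-t^r} \, f(\mu,\rho). \]
\end{lemma}

\begin{proof}
Let $C=R/(\phi^k)$, which has dimension $km$ and $t^{-k}$ elements. We
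count the triples $(\alpha,A,B)$ in which $\alpha$ has type
$(\lambda,\rho)$ and
\[ A: C \rightarrow V_{\alpha}, \qquad B: V_{\alpha} \rightarrow C \]
are $R$-homomorphisms with $BA=1$.

{\it Choose $A$ and $B$ first.} A pair of $F_q$-linear maps with $BA=1$
amounts to an injection $A$ and a complement $W=\ker B$ to its image. The
group $GL(n,q)$ permutes these pairs transitively with stabilizer $GL(W)$,
so there are $|GL(n,q)|/|GL(n-km,q)|$ of them. Both maps are
$R$-homomorphisms exactly when $\alpha A=Az$ and $\alpha W \subseteq W$.
This prescribes $\alpha$ on the image of $A$ and gives
$V_{\alpha} \cong C \oplus W$. Hence $\alpha$ has type $(\lambda,\rho)$
exactly when its restriction to $W$ has type $(\mu,\rho)$, which leaves
$|GL(n-km,q)| f(\mu,\rho)$ choices. The number of triples is therefore
\[ |GL(n,q)| \, f(\mu,\rho). \]

{\it Choose $\alpha$ first.} Let $U=\bigoplus_j R/(\phi^{\lambda_j})$ be
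the $\phi$-part of $V_{\alpha}$, so that $|U|=t^{-|\lambda|}$. Since
$\phi$ is nilpotent on $C$ and invertible on the other parts, $A$ lands in
$U$ and $B$ vanishes on the other parts. As $\phi^kU=0$, a homomorphism
$A$ is given by an arbitrary vector $v=A(1)=(v_1,v_2,\cdots)$ of $U$. A
homomorphism $B$ sends the $j$th generator of $U$ to an arbitrary element
of $\phi^{k-\lambda_j}C$, so there are $|U|$ of them. The condition to be
met is $B(v)=1$.

For fixed $v$, the map $B \mapsto B(v)$ is $R$-linear, and its image is
the ideal of $C$ generated by the elements $\phi^{k-\lambda_j}v_j$. If
$\phi$ divides all of $v_1,\cdots,v_r$, this ideal lies in $\phi C$ and
there is no solution. For each of the other $(1-t^r)|U|$ vectors the ideal
is $C$, and there are $|U|/|C|$ solutions. Since
$|U|^2/|C|=t^{-|\lambda|-|\mu|}$, the number of triples is
\[ |GL(n,q)| \, f(\lambda,\rho) \, (1-t^r) \, t^{-|\lambda|-|\mu|}. \]
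Equating the two counts gives the lemma.
\end{proof}

For an illustration, take $\phi=z-1$, all $\rho_{\psi}$ empty, and
$\lambda$ with diagram
\[ \begin{array}{c c}
. & . \\
. &
\end{array} \]
Each $\alpha$ admits $q^3-q^2$ vectors $v$, and each $v$ admits $q$ maps
$B$. As $f((1),\rho)=1/(q-1)$, there are
$|GL(3,q)|/(q^3(q-1)^2)=(q+1)(q^3-1)$ matrices of this type. This is the
familiar number of transvections in $GL(3,q)$.

Induction on the number of parts, using Lemmas \ref{row} and \ref{block},
now joins the two sides.

\begin{cor} \label{factor} For all $\lambda$ and $\rho$,
$f(\lambda,\rho)=h_t(\lambda) f(\emptyset,\rho)$.
\end{cor}

\section{The General Linear Groups: Independence and Distribution}
\label{Main}

The normalizing constant comes from comparing all matrices with the
invertible ones.

\begin{lemma} \label{mass} If $0<s<1$ and $1/t$ is a prime power, then
$\sum_{\lambda} M_{s,t}(\lambda)=1$.
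\end{lemma}

\begin{proof}
Apply Corollary \ref{factor} over the field with $1/t$ elements, taking
$\phi=z$. Multiply by $s^{|\lambda|+|\rho|}$ and sum over $\lambda$ and
$\rho$. On the left every matrix is counted, while $f(\emptyset,\rho)$
counts the invertible ones. Since $|GL(n,1/t)|=t^{-n^2}(t)_n$, the result
is
\[ E(s) := \sum_{n \geq 0} \frac{s^n}{(t)_n} = \frac{1}{1-s}
\sum_{\lambda} s^{|\lambda|} h_t(\lambda). \]
The series $E$ converges for $|s|<1$, and comparing coefficients shows that
$(1-s)E(s)=E(st)$. Iterating this, with $E(0)=1$, gives
\[ \sum_{\lambda} s^{|\lambda|} h_t(\lambda) = E(st) = \prod_{i \geq 1}
\frac{1}{1-st^i}, \]
which by (\ref{defM}) is the assertion.
\end{proof}

We can now prove Fulman's theorem.

\begin{theorem} \label{main} Let $q$ be a prime power and $0<u<1$. Choose
$n \geq 0$ with probability $(1-u)u^n$, and then choose $\alpha$ uniformly
in $GL(n,q)$. The partitions $\lambda_{\phi}(\alpha)$, $\phi \neq z$, are
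mutually independent, and $\lambda_{\phi}(\alpha)$ has distribution
\[ M_{u^{m_{\phi}},\,q^{-m_{\phi}}} =
P_{\frac{u^{m_{\phi}}}{q^{im_{\phi}}},
\frac{1}{q^{(i-1)m_{\phi}}},0,\frac{1}{q^{m_{\phi}}}}. \]
\end{theorem}

\begin{proof}
Fix $\phi \neq z$ of degree $m$, and put $s=u^m$ and $t=q^{-m}$. For
$\rho$ with $\rho_z$ empty, Corollary \ref{factor} and (\ref{defM}) show
that $\alpha$ has type $(\lambda,\rho)$ with probability
\[ (1-u) \, u^{m|\lambda|+|\rho|} f(\lambda,\rho) = c(\rho) \,
M_{s,t}(\lambda), \]
where $c(\rho)$ does not depend on $\lambda$. Summing over $\lambda$ by
Lemma \ref{mass} identifies $c(\rho)$ as the probability that the other
partitions are given by $\rho$. So $\lambda_{\phi}$ has law $M_{s,t}$ and
is independent of all the other partitions taken together. Applying this
in turn to each member of a finite set of polynomials gives mutual
independence.
\end{proof}

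Some remarks on sources are in order.

\begin{enumerate}

\item Splitting off a largest cyclic block by means of a vector and a dual
vector is a known way to prove that canonical forms exist; see Jacob
\cite{Jac} and Pt\'ak \cite{Pt}. Lemma \ref{block} counts these
splittings. The closest earlier count is Macdonald's (\cite{Mac}, Section
II.1), which picks generators one after another and tracks the submodule
already generated. Here the map $B$ supplies a complement, so there is
nothing to track.

\item The expansion in the proof of Lemma \ref{row} is in Section III.2 of
\cite{Mac}. The vanishing of terms at $x_j=t^{j-1}$ is the usual route to
the principal specialization, of which only one step is taken here.

\item The identity of Lemma \ref{mass} goes back to Hall \cite{Hal} and,
in this setting, to Stong \cite{St}. Comparing all matrices with the
invertible ones is a standard way to reach the Fine-Herstein count of
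nilpotent matrices \cite{FH}. The series $E$ was summed by Euler.

\item The closed forms used in earlier proofs come out as consequences.
Iterating Lemma \ref{row} gives
$h_t(\lambda)=t^{\sum_j (2j-1)\lambda_j}/b_{\lambda}$. Applying Corollary
\ref{factor} to each $\phi$ in turn then shows that a conjugacy class has
$|GL(n,q)| \prod_{\phi} h_{q^{-m_{\phi}}}(\lambda_{\phi})$ elements, which
is Kung's formula. No formula in this paper is claimed as new. The
contribution is the proof, which works with the common recursion of Lemmas
\ref{row} and \ref{block} in place of the closed forms.

\end{enumerate}

\section{Suggestions for Future Research} \label{Suggestions}

\begin{enumerate}

\item The analogs of Theorem \ref{main} for the other classical groups
rest on Wall's class size formulas \cite{Wal}. Lemma \ref{block} counts
matrices of a given type without using the fact that they are conjugate.
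Can Wall's formulas be avoided by taking $A$ to be an isometric embedding
and $B$ its adjoint?

\item The two recursions agree, but they are found separately. Is there a
counting interpretation of the vanishing terms in Lemma \ref{row} which
would make them a single argument?

\end{enumerate}

\end{document}
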